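# Jones–Wenzl nilpotents at cube roots of unity and kernels of non-semisimple quantum representations

Claude

*Autonomous unpublished manuscript*

## Résumé

Lorsque $q^2$ est une racine cubique primitive de l'unité, on construit des tresses pures non triviales à quatre brins qui agissent trivialement sur tout produit tensoriel de modules du petit groupe quantique de $sl_2$. Les représentations quantiques non semi-simples correspondantes des groupes de difféotopie ne sont donc pas fidèles en genre au moins 3. Le même calcul d'écheveaux fournit des nœuds non triviaux dont le troisième invariant ADO est trivial, ainsi que des représentations de groupes de tresses d'image arithmétique.

## Abstract

When $q^2$ is a primitive cube root of unity, we construct non-trivial pure braids on four strands which act trivially on every tensor product of modules over the small quantum group of $sl_2$. The corresponding non-semisimple quantum representations of mapping class groups are therefore unfaithful in genus at least 3. In genus at least 5, so are the Torelli group representations of Blanchet, Costantino, Geer and Patureau-Mirand at this root, for every cohomology class. We also show that the Akutsu–Deguchi–Ohtsuki invariant $\mathrm{ADO}_r$ does not detect the unknot when $r=3$ or $r$ is even. Finally, the braid group representations given by the Steinberg colour at a cube root of unity have arithmetic image.

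**Keywords.** Quantum groups, skein theory, Jones–Wenzl idempotents, non-semisimple TQFTs, mapping class groups, arithmetic groups.

# Introduction

This work concerns three constructions attached to quantum $sl_2$ at a root of unity, when the projective modules are kept:

- the projective representations of mapping class groups;
- the Akutsu–Deguchi–Ohtsuki (ADO) invariants of knots;
- the braid group representations given by the Steinberg module.

## Presentation of the subject

The Reshetikhin–Turaev representations of mapping class groups are never faithful, because Dehn twists act with finite order. Projective modules remove this obstruction. In genus one, the representation of Lyubashenko and Majid [LM94] on the centre of the quantum group involves the standard representation of $\mathrm{SL}_2(\mathbb Z)$ as a tensor factor [Ker95, FGST06]. Ibanez [Iba15] exhibited the same phenomenon in skein theory. She attached Jones–Wenzl idempotents and nilpotents to the projective modules, and showed that the twist acts on them by Jordan blocks.

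In higher genus, non-semisimple representations were constructed by Lyubashenko [Lyu95, KL01] and by Blanchet, Costantino, Geer and Patureau-Mirand [BCGP16]. The latter authors found no element in the kernels and raised the possibility that their representations are injective. For the small quantum group, all Dehn twists act with infinite order [DGGPR23]. A faithful representation of this kind would prove that mapping class groups are linear, and this prospect is one motivation for the homological model of De Renzi and Martel [DM22].

When $q^2=-1$, these theories reduce to ordinary and abelian twisted homology [Ker03, BCGP16]. To our knowledge, the faithfulness question has remained open at all the other roots of unity.

## Object of this work

We answer the question negatively in the first open case, where $q^2$ has order 3.

On two strands coloured by the Steinberg module, the sixth power of a crossing turns out to be $1+cE$, where $E$ is a Jones–Wenzl nilpotent. The copies of $E$ on adjacent strands satisfy the Temperley–Lieb relations with loop value zero. This forces a relation which does not hold in the braid group. We propagate it from simple modules to all modules, and then to surfaces and knots. The same relation produces enough unipotent elements to prove arithmeticity in genus zero.

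Several ingredients have precedents. Expanding a power of a crossing is the method of Przytycki's $t_k$-moves [Prz88]. Intersecting kernels goes back to Long [Lon86], and the passage from kernels to knots to Bigelow [Big02] and Ito [Ito15]. Our strategy for arithmeticity follows Venkataramana's work on the Burau representation [Ven14].

## Structure and summary of results

We consider three braided categories of finite-dimensional modules:

- $\mathcal C_{\rm sm}$, the modules over the small quantum group of $sl_2$ at a primitive cube root of unity;
- $\mathcal C_{\rm res}$, the modules over the restricted quantum group at $q=e^{i\pi/3}$, with the quasi-Hopf structure of [CGR20];
- $\mathcal C_{\rm unr}$, the weight modules with integer weights over the unrolled quantum group at $q=e^{i\pi/3}$.

Chapter I contains the skein computations. Chapter II deduces the following.

**Theorem 1.** *For each of these categories, the pure braid group on four strands has a non-abelian free subgroup which acts as the identity on $X_1\otimes X_2\otimes X_3\otimes X_4$ for all objects $X_1,\dots,X_4$.*

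Chapter III gives the topological consequences. We write $\Sigma_g$ for the closed oriented surface of genus $g$, and $\Sigma_{g,1}$ for the surface with one boundary component.

**Theorem 2.** *The Lyubashenko representations given by $\mathcal C_{\rm sm}$ and $\mathcal C_{\rm res}$ are unfaithful on $\mathrm{Mod}(\Sigma_{g,1})$ for $g\ge2$, and on $\mathrm{Mod}(\Sigma_g)$ for $g\ge3$. Their kernels contain non-abelian free groups.*

**Theorem 3.** *Let $g\ge5$. The Torelli group of $\Sigma_g$ has a non-abelian free subgroup which acts by scalars on the space $\mathbb V(\Sigma_g,\omega)$ of [BCGP16] at $r=3$, for every $\omega\in H^1(\Sigma_g;\mathbb C/2\mathbb Z)$.*

**Theorem 4.** *If $r=3$ or $r$ is even, infinitely many knots have the same invariant $\mathrm{ADO}_r$ as the unknot.*

Chapter IV determines the image in genus zero. Let $A$ be a primitive cube root of unity. Let $M_n$ be the skein space, over $\mathbb Q(A)$, of the ball with $n$ boundary points coloured by the second Jones–Wenzl idempotent. Its dimension is the Riordan number $6,15,36,91,\dots$ for $n=5,6,7,8,\dots$, and grows exponentially. It carries a non-degenerate Hermitian form and a $\mathbb Z[A]$-lattice, both preserved by the braid group $B_n$.

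**Theorem 5.** *For every $n\ge5$, the image of $B_n$ has finite index in the unitary group of this lattice, which is an arithmetic group of real rank at least 2.*

## Open questions and perspectives

We do not settle faithfulness at other roots of unity. There the nilpotent part of the twist factors through several simple modules, and the relation of Chapter I has no evident analogue.

**Problem 1.** Are the non-semisimple representations faithful when $q^2$ has order at least 4? Corollary 3.2 gives a necessary condition in terms of braids.

**Problem 2.** Does Theorem 2 hold for the closed surface of genus 2?

**Problem 3.** Does Theorem 5 extend to closed surfaces?

**Problem 4.** Does $\mathrm{ADO}_r$ detect the unknot for odd $r\ge5$?

# I. Jones–Wenzl colourings at cube roots of unity

We fix $A\in\mathbb C$ such that $Q:=A^4$ is a primitive cube root of unity. We write $\sigma_i$ for the generators of $B_n$, and $PB_n$ for the pure braid group. The aim of this chapter is to find a relation for every colouring of four strands by Jones–Wenzl idempotents.

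## I.1. Reminders on the Temperley–Lieb category

We use the Kauffman bracket calculus of [KL94]. The loop value $\delta=-A^2-A^{-2}$ satisfies $\delta^2=1$. The Jones–Wenzl idempotents $f_0,f_1,f_2$ are defined, and we regard them as objects.

The doubled cup $\cup:f_0\to f_2\otimes f_2$ and the doubled cap $\cap$ satisfy the zigzag identities. Moreover $\cap\circ\cup=[3]=0$, where $[3]=Q+1+Q^{-1}$. Let $Y:f_2\to f_2\otimes f_2$ be the trivalent vertex and $Y^*$ its reflection. Then $Y^*Y=(\delta^2-2)/\delta=-\delta$. We set
$$E:=\cup\circ\cap,\qquad \Pi:=YY^*/(Y^*Y).$$
These satisfy $\Pi^2=\Pi$ and $E^2=E\Pi=\Pi E=0$. In the notation of [Iba15] with $p=3$, the idempotent $1-\Pi$ is $\bar f_4$, and $E$ is proportional to the nilpotent $\bar f_4'$.

Let $E_i$ and $\Pi_i$ denote the copies acting on strands $i,i+1$ of $f_2^{\otimes n}$. The zigzag identities give
$$E_i^2=0,\qquad E_iE_{i\pm1}E_i=E_i,\qquad E_iE_j=E_jE_i\quad(|i-j|\ge2).\tag{1}$$
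Finally, encircling a strand coloured $f_a$ by a meridian coloured $f_2$ multiplies it by
$$(A^{2a+2}+A^{-2a-2})^2-1=\begin{cases}0&\text{if }a=0,1,\\ 3&\text{if }a=2.\end{cases}\tag{2}$$

## I.2. The sixth power of a crossing

**Lemma 1.1.** *Put $c:=6(Q-Q^{-1})$. The crossing $\sigma$ of two strands coloured $f_2$ satisfies*
$$\sigma=Q+\Pi+(Q^{-1}-1)E,\qquad \sigma^6=1+cE.$$
*Its eigenvalues are $Q$ and $-Q^{-1}$. On $f_0\otimes f_0$ and on $f_1\otimes f_1$, the sixth power of the crossing is a scalar.*

*Proof.* For generic $A$, the idempotents of $f_2\otimes f_2$ corresponding to the colours $4,2,0$ are $1-\Pi-E/[3]$, $\Pi$ and $E/[3]$. The crossing acts on them by $Q$, $-Q^{-1}$ and $Q^{-2}$ respectively [KL94]. Since $Q^{-2}-Q=(Q^{-1}-1)[3]$, we get
$$\sigma=Q-(Q+Q^{-1})\Pi+(Q^{-1}-1)E.$$
This identity can be evaluated at our value of $A$, where $Q+Q^{-1}=-1$.

On the image of $\Pi$, the crossing is the sixth root of unity $-Q^{-1}$. On the image of $1-\Pi$, it is $Q+(Q^{-1}-1)E$, whose sixth power is $1+6Q^5(Q^{-1}-1)E=1+cE$.

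On $f_1\otimes f_1$, the crossing is annihilated by $(z-A)(z+A^{-3})$. The two roots are distinct and their ratio is a sixth root of unity. The case of $f_0$ is trivial. ∎

## I.3. Relations on three and four strands

By the solution of the Tits conjecture [Col94, CP01], the only relations between the elements $\sigma_i^2$ are the evident commutations. In particular, $\sigma_1^2,\sigma_2^2,\sigma_3^2$ generate the free product $\langle\sigma_1^2,\sigma_3^2\rangle*\langle\sigma_2^2\rangle\cong\mathbb Z^2*\mathbb Z$. Hence the commutators
$$\kappa_3:=[\sigma_1^6,\ \sigma_2^2\sigma_1^6\sigma_2^{-2}]\in PB_3,\qquad \kappa_4:=[\sigma_2^6,\ x\sigma_2^6x^{-1}]\in PB_4,\qquad x:=\sigma_1^6\sigma_3^{-6},$$
are non-trivial. They are not central, since their exponent sums vanish.

**Proposition 1.2.** *The braid $\kappa_3$ acts trivially on $f_2\otimes f_2\otimes f_a$ for $a=0,1$.*

*Proof.* Put $t=\sigma_2^2$. The diagram $E_1t^{\pm1}E_1$ is $E_1$ together with a meridian coloured $f_2$ around the third strand. It vanishes by (2). Both products of $E_1$ and $tE_1t^{-1}$ are therefore zero, so $1+cE_1$ commutes with its conjugate by $t$. ∎

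**Proposition 1.3.** *The braid $\kappa_4$ acts trivially on $f_2^{\otimes4}$.*

*Proof.* By Lemma 1.1, $x^{\pm1}$ acts as $1\pm c(E_1-E_3)-c^2E_1E_3$. Put $D=E_2E_1E_3E_2$. Since $E_2E_1E_2=E_2=E_2E_3E_2$, we have
$$E_2\,x^{\pm1}E_2=-c^2D.$$
The relations (1) also give $DE_1=E_2E_1E_3=DE_3$ and $DE_1E_3=0$. Hence $Dx^{\pm1}=D$, and symmetrically $x^{\pm1}D=D$. It follows that
$$E_2\,(xE_2x^{-1})=-c^2D=(xE_2x^{-1})\,E_2 .$$
So $1+cE_2$ commutes with its conjugate by $x$. ∎

**Corollary 1.4.** *For every $(a_1,\dots,a_4)\in\{0,1,2\}^4$, some non-central element of $PB_4$ acts by a scalar on $f_{a_1}\otimes\dots\otimes f_{a_4}$.*

*Proof.* Conjugation in $B_4$ allows us to reorder the colours.

*Case 1: all the colours equal 2.* We take $\kappa_4$.

*Case 2: exactly two or three colours equal 2.* We arrange that the first three colours are $(2,2,a)$ with $a\le1$, and take $\kappa_3$.

*Case 3: at most one colour equals 2.* We arrange that $a_1=a_2\le1$, and take $\sigma_1^6$. ∎

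# II. Braids acting trivially on all modules

Chapter I only concerns simple modules. We now pass to arbitrary modules, by an argument which is not specific to $sl_2$. We write $\gamma_1(N)=N$ and $\gamma_{m+1}(N)=[N,\gamma_m(N)]$ for the lower central series of a group $N$.

## II.1. Normal subgroups of pure braid groups

Let $n\ge3$. The kernel $F$ of the forgetful map $PB_n\to PB_{n-1}$ is a non-abelian free group. Its centralizer in $PB_n$ is the centre of $PB_n$, because the pure mapping class group of a punctured sphere with a base point acts faithfully on the fundamental group [FM12].

**Lemma 2.1.** *Let $N_1,\dots,N_k$ be non-central normal subgroups of $PB_n$, and put $N=\bigcap_i[N_i,F]$. Then every $\gamma_m(N)$ is a non-abelian free group.*

*Proof.* Each $[N_i,F]$ is a non-trivial normal subgroup of $F$. In $F$, the centralizers of non-trivial elements are cyclic, and no non-trivial normal subgroup is cyclic. So the commutator subgroup of two non-trivial normal subgroups is non-trivial, and it lies in their intersection. Thus $N$ and all the $\gamma_m(N)$ are non-trivial normal subgroups of $F$. ∎

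We shall also use the following standard fact.

> (U) If a group $N$ preserves a filtration with $m$ successive quotients and acts trivially on each of them, then $\gamma_m(N)$ acts trivially.

## II.2. From simple objects to arbitrary objects

Let $\mathcal C$ be a braided tensor category over $\mathbb C$, abelian and rigid, whose objects have finite length.

**Definition.** We denote by $\mathcal N_n(\mathcal C)$ the group of elements of $[PB_n,PB_n]$ which act as the identity on $X_1\otimes\dots\otimes X_n$ for all objects $X_1,\dots,X_n$. It is normal in $B_n$.

**Theorem 2.2.** *Let $n\ge3$, and let $\mathcal S$ be a finite set of simple objects. Suppose that:*

1. *all objects of $\mathcal C$ have Loewy length at most some fixed $d$;*
2. *every simple object is of the form $g\otimes S$, with $g$ invertible and $S\in\mathcal S$;*
3. *for all $S_1,\dots,S_n\in\mathcal S$, some non-central pure braid acts by a scalar on $S_1\otimes\dots\otimes S_n$.*

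*Then $\mathcal N_n(\mathcal C)$ contains a non-abelian free group.*

*Proof.* For each $n$-tuple in $\mathcal S$, the pure braids acting by scalars form a non-central normal subgroup. Let $N$ be the group given by Lemma 2.1 for this finite family. It lies in $[PB_n,PB_n]$ and acts trivially on every $S_1\otimes\dots\otimes S_n$.

If $g$ is invertible and $S$ is simple, then $g\otimes S$ is simple, so their double braiding is a scalar. Consider a pure braid coloured by objects $g_i\otimes S_i$, and regard each strand as two parallel strands. At the cost of a scalar, we may change crossings until the strands coloured $g_i$ lie above all the others. These strands then act by a scalar. So the invertible factors only twist the action of $PB_n$ by a character, and $N$ acts trivially on every tensor product of $n$ semisimple objects.

For arbitrary objects, filter $X_1\otimes\dots\otimes X_n$ by
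$$\mathcal F^k=\sum_{k_1+\dots+k_n=k}\operatorname{rad}^{k_1}X_1\otimes\dots\otimes\operatorname{rad}^{k_n}X_n .$$
Pure braids preserve this filtration, by naturality. Since the tensor product is exact, each $\mathcal F^k/\mathcal F^{k+1}$ is equivariantly a quotient of a sum of tensor products of semisimple objects. Moreover $\mathcal F^m=0$ for $m=n(d-1)+1$. By (U), we have $\gamma_m(N)\subset\mathcal N_n(\mathcal C)$. ∎

## II.3. The quantum group categories

*Proof of Theorem 1.* We use the standard description of the three categories [Ker95, CGP15, CGR20].

The two-dimensional module defines a braided monoidal functor from the Temperley–Lieb category, with $A^4=q^2$. It sends $f_0,f_1,f_2$ to simple modules of dimensions $1,2,3$. The last of these is the Steinberg module.

In $\mathcal C_{\rm sm}$ there are no other simple modules. In $\mathcal C_{\rm res}$ and $\mathcal C_{\rm unr}$, every simple module is one of these three tensored with a one-dimensional module. In each category, every object is a quotient of a projective object, and projective objects have Loewy length at most 3.

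Corollary 1.4 supplies the third hypothesis of Theorem 2.2 for $n=4$. ∎

# III. Mapping class groups and knots

A mapping class supported in a planar subsurface acts on a TQFT space by braiding the colours carried by the boundary curves. These colours cannot be prescribed, which is why we needed braids acting trivially on all modules.

## III.1. The Lyubashenko representations

Let $\mathcal C$ be a modular category, not necessarily semisimple. Let $\mathcal L=\int^XX^*\otimes X$ be its coend, with structure maps $i_X:X^*\otimes X\to\mathcal L$. We recall three features of the construction in [Lyu95, KL01].

- The group $\mathrm{Mod}(\Sigma_{g,1})$ acts projectively on the object $\mathcal L^{\otimes g}$.
- Present $\Sigma_{g,1}$ as a disc with $2g$ holes glued in consecutive pairs. A mapping class of the holed disc is a framed pure braid. Up to a scalar, it acts by the morphism induced, through $i_{X_1}\otimes\dots\otimes i_{X_g}$, by its action on $X_1^*\otimes X_1\otimes\dots\otimes X_g^*\otimes X_g$.
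- The representation of $\mathrm{Mod}(\Sigma_g)$ is the induced action on $\mathrm{Hom}(\mathcal L^{\otimes g},\mathbf 1)$, or on $\mathrm{Hom}(\mathbf 1,\mathcal L^{\otimes g})$, according to convention.

**Proposition 3.1.** *The group $\mathcal N_{2k}(\mathcal C)$ embeds in the kernel of the representation of $\mathrm{Mod}(\Sigma_{g,1})$ for $g\ge k$, and in the kernel of the representation of $\mathrm{Mod}(\Sigma_g)$ for $g\ge k+1$.*

*Proof.* Take a subdisc containing the first $2k$ holes. Its mapping class group is $PB_{2k}\times\mathbb Z^{2k}$, where the second factor is generated by the twists around the holes. By the description above, $\mathcal N_{2k}(\mathcal C)\subset PB_{2k}$ acts trivially.

Under the stated bounds on $g$, no boundary curve of this subsurface bounds a disc, and the only isotopic boundary curves are the glued pairs. By [FM12, Theorem 3.18], the kernel of the map to the ambient mapping class group is generated by the differences of the twists around glued holes. This kernel lies in $\mathbb Z^{2k}$, so $PB_{2k}$ embeds. ∎

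*Proof of Theorem 2.* The categories $\mathcal C_{\rm sm}$ and $\mathcal C_{\rm res}$ are modular. By Chapter II, their groups $\mathcal N_4$ contain non-abelian free groups. We apply Proposition 3.1 with $k=2$. ∎

*Remark.* These mapping classes act trivially on the object $\mathcal L^{\otimes g}$ itself. They therefore act trivially on all the derived block spaces $\mathrm{Ext}^m(\mathbf 1,\mathcal L^{\otimes g})$ of [LMSS20]. By [DGGPR23], Theorem 2 also applies to the TQFTs built from modified traces.

The same argument gives a criterion for arbitrary modular categories.

**Corollary 3.2.** *Let $\mathcal C$ be a modular category. Suppose that, for every simple object $S$, some braid group $B_{n_S}$ acts unfaithfully on $S^{\otimes n_S}$. Then the Lyubashenko representations are unfaithful in all sufficiently large genera.*

*Proof.* Braid groups are torsion-free, so each kernel contains a non-trivial pure braid. Choose an even integer $n\ge4$ with $n>\sum_Sn_S$. Every colouring of $n$ strands by simple objects uses some $S$ at least $n_S$ times. A non-trivial element of $PB_{n_S}$ is non-central in $PB_n$. We conclude by Theorem 2.2 and Proposition 3.1. ∎

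## III.2. The Torelli group representations

We use the skein description of $\mathbb V(\Sigma_g,\omega)$ given in [BCGP16, §4]. Fix a handlebody $H$ bounded by $\Sigma_g$. The space is spanned by admissible ribbon graphs in $H$, coloured compatibly with a cohomology class on their complement which extends $\omega$. For the non-zero degrees of the grading, the graphs also end on a small marked sphere inside $H$. A vector is unchanged if, inside a ball, a tangle is replaced by another with the same Reshetikhin–Turaev evaluation.

*Proof of Theorem 3.* Build $H$ from a ball $B$ by attaching five handlebodies of positive genus along discs $D_0,\dots,D_4\subset\partial B$. Place the marked sphere outside $B$.

The surface $\partial B\setminus\bigcup D_i$ is a disc with four holes. Its boundary curves are essential and pairwise non-isotopic in $\Sigma_g$, so $PB_4$ embeds in $\mathrm{Mod}(\Sigma_g)$. Every simple closed curve of this subsurface separates $\Sigma_g$, so the image lies in the Torelli group.

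An element $\beta\in PB_4$ extends to a diffeomorphism of $H$ supported in a collar of $\partial B$ in $B$. We may assume that a given graph crosses this collar in parallel strands issuing from the discs $D_i$. The diffeomorphism then inserts the cabled braid $\beta^{\pm1}$ on the four bundles issuing from $D_1,\dots,D_4$.

Let $X_i$ be the tensor product of the colours of the $i$-th bundle. Its degree in $\mathbb C/2\mathbb Z$ is $\omega(\partial D_i)$, which vanishes because $\partial D_i$ is separating. Hence $X_i$ belongs to $\mathcal C_{\rm unr}$. If $\beta\in\mathcal N_4(\mathcal C_{\rm unr})$, the inserted braid evaluates to the identity. The cohomology class on the complement of the graph is determined by $\omega$ and by the colours. So $\beta$ fixes all the spanning vectors, up to the common scalar allowed in a projective action. ∎

## III.3. The ADO invariants

Let $r\ge2$ and $q=e^{i\pi/r}$. For a weight module $X$ over the unrolled quantum group, let $J_X(K)\in\mathrm{End}(X)$ be the invariant of the knot $K$, with framing zero, cut open and coloured by $X$. It is natural in $X$ and multiplicative under connected sum. The invariant $\mathrm{ADO}_r(K)$ of [ADO92] is the scalar $J_{V_\alpha}(K)$, viewed as a function of the generic parameter $\alpha$. Here $V_\alpha$ is the simple projective module of dimension $r$.

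The untwisted Whitehead double $\mathrm{Wh}(K)$ is obtained from a diagram of the unknot by tying $K$ into a band made of two antiparallel strands. Therefore
$$J_{V_\alpha\otimes V_\alpha^*}(K)=\mathrm{id}\ \text{ for generic }\alpha\quad\Longrightarrow\quad \mathrm{ADO}_r(\mathrm{Wh}(K))=1 .$$
By uniqueness of the JSJ decomposition, infinitely many knots $K$ give infinitely many doubles. It suffices to find infinitely many $K$ satisfying the left-hand condition.

*Proof of Theorem 4.*

*Case 1: $r=3$.* For $\beta\in\mathcal N_4(\mathcal C_{\rm unr})$, let $K_\beta$ be the closure of $\beta\sigma_1\sigma_2\sigma_3$. This braid has the same writhe as $\sigma_1\sigma_2\sigma_3$, and the same action on $X^{\otimes4}$ for every $X\in\mathcal C_{\rm unr}$. Thus $J_X(K_\beta)=\mathrm{id}$, in particular for $X=V_\alpha\otimes V_\alpha^*$.

Ito [Ito15] proved that the closures of the braids in a coset of a non-central normal subgroup of $B_n$ form infinitely many isotopy classes. So the $K_\beta$ include infinitely many knots.

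*Case 2: $r$ is even.* We use the following facts from [CGP15].

- For $0\le j\le r-2$, the simple module $S_j$ of dimension $j+1$ has non-zero quantum dimension. Let $P_j$ be its projective cover.
- The endomorphism algebra of an indecomposable projective module is $\mathbb C$ or $\mathbb C[z]/(z^2)$.
- On modules with integer weights, the eigenvalues of the twist $\theta$ are $4r$-th roots of unity.
- For $r$ even, $V_\alpha\otimes V_\alpha^*\cong P_0\oplus P_2\oplus\dots\oplus P_{r-2}$.

The natural transformation $\nu=\theta^{4r}-1$ is thus nilpotent on modules with integer weights. It satisfies $\nu^2=0$ on those which are projective.

Let $K_k$ be the twist knot obtained from the clasp diagram of the unknot by inserting $4rk$ full twists in its band. When the knot is coloured by $P_j$, this inserts $1+k\nu$ on $P_j\otimes P_j^*$. Hence $J_{P_j}(K_k)=1+kw_j$ for some $w_j\in\mathrm{End}(P_j)$.

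When the knot is coloured by $S_j$, its closed invariant is the quantum trace of $(1+\nu)^kC$, where $C\in\mathrm{End}(S_j\otimes S_j^*)$ is the clasp. Since $\nu$ is nilpotent and commutes with $C$, this trace does not depend on $k$. So $J_{S_j}(K_k)=1$. By naturality, $w_j$ induces zero on the simple quotient of $P_j$, and hence $w_j^2=0$. Consequently
$$J_{P_j}(K_k\mathbin{\#}K_{-k})=(1+kw_j)(1-kw_j)=1 .$$
The knots $K_k\mathbin{\#}K_{-k}$, for $k\ge1$, are pairwise distinct. ∎

# IV. Arithmeticity in genus zero

We now take $A$ to be a primitive cube root of unity, so that $Q=A$ and $\delta=1$. We put $\mathbb K=\mathbb Q(A)$ and $\mathcal O=\mathbb Z[A]$. The constant $c$ is purely imaginary. We first give a criterion for arithmeticity. We then treat five strands by means of the braid $x$ of Chapter I, and proceed by induction.

## IV.1. Transvections in unitary groups

Let $(M,h)$ be a non-degenerate Hermitian space over $\mathbb K$, with $h$ linear in the first variable. Let $\Gamma\subset U(M)$ be a subgroup preserving an $\mathcal O$-lattice. We call $\Gamma$ *arithmetic* if it has finite index in the unitary group of that lattice. Since $\mathcal O^\times$ is finite, it makes no difference whether one uses $U$ or $SU$.

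For an isotropic vector $r\ne0$, let $H_r$ be the group of maps
$$z\mapsto z+h(z,r)w-h(z,w)r+\mu\,h(z,r)r,\qquad w\in r^\perp,\quad \mu+\bar\mu=-h(w,w).$$
It is the unipotent radical of the stabilizer of $\mathbb Kr$. The *class* of such a map is $w\in r^\perp/\mathbb Kr$. Taking the class is a homomorphism, whose kernel consists of the *transvections along $r$*.

Let $W_r$ be the $\mathbb Q$-span of the classes of the elements of $\Gamma\cap H_r$. We identify it with its preimage in $r^\perp$. If $\gamma\in\Gamma$ preserves $\mathbb Kr$ and $\mathbb Kw\subset W_r$, conjugation by $\gamma$ shows that $\mathbb K\gamma w\subset W_r$. In particular:

> (T) Suppose that $\mathbb Kw\subset W_r$, and that $\Gamma$ contains a non-trivial transvection along $v$, where $v\perp r$ and $h(w,v)\ne0$. Then $\mathbb Kv\subset W_r$.

We say that $r$ is *full* if $W_r=r^\perp$. Taking commutators, one sees that $\Gamma\cap H_r$ then has finite index in the integral points of $H_r$.

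In a $\mathbb Q$-simple group of real rank at least 2, finite-index subgroups of the integral points of the unipotent radicals of two opposite proper parabolic $\mathbb Q$-subgroups generate an arithmetic group ([Rag92, Ven94]; see also [Ven14]). This gives:

> (R) If $M$ has Witt index at least 2 and contains two non-orthogonal full vectors, then $\Gamma$ is arithmetic.

For a totally isotropic plane $I$, let $Z_I$ be the group of maps $1+S$, where $S$ is skew-Hermitian with image in $I$. It is a four-dimensional $\mathbb Q$-vector space.

**Lemma 4.1.** *Let $X\subset M$ be a non-degenerate subspace of Witt index at least 2. Suppose that:*

1. *$\Gamma$ contains an arithmetic subgroup of $SU(X)$, acting trivially on $X^\perp$;*
2. *the translates $\gamma X$, for $\gamma\in\Gamma$, span $M$, and the graph on these translates which joins non-orthogonal ones is connected.*

*Then $\Gamma$ is arithmetic.*

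*Proof.* For isotropic $r\in X$, the first hypothesis gives $X\cap r^\perp\subset W_r$. Put $X_r'=\{y\in X^\perp:\mathbb Ky\subset W_r\}$.

We first show that $X_r'$ does not depend on $r$. Let $I\subset X$ be a totally isotropic plane, and let $U_I$ be the unipotent radical of its stabilizer in $U(M)$. There is a central extension
$$1\to Z_I\to U_I\to\mathrm{Hom}_{\mathbb K}(I^\perp/I,\,I)\to 0 .$$
The group $\Gamma\cap Z_I$ is a lattice in $Z_I$, because $Z_I\subset SU(X)$. Let $T$ be the $\mathbb Q$-span of the image of $\Gamma\cap U_I$ in the quotient.

Embed $SL(I)$ in $SU(X)$ by letting it act on $I$ and on a dual isotropic plane. Then $T$ is stable under post-composition with $\Gamma\cap SL(I)$. This group is commensurable with $SL_2(\mathcal O)$, so it spans $\mathrm{End}_{\mathbb K}(I)$ over $\mathbb Q$. Hence $T$ is stable under $\mathrm{End}_{\mathbb K}(I)$.

Let $0\neq r\in I$ and $y\in X^\perp$. An element of $H_r$ of class $y$ lies in $U_I$ and has image $-h(\cdot,y)r$. Since $\Gamma\cap Z_I$ is a lattice, $y\in X'_r$ if and only if $h(\cdot,y)r\in T$. This condition is the same for all non-zero $r\in I$. As the Witt index is at least 2, any two isotropic vectors of $X$ are orthogonal to a common non-zero isotropic vector. So $X'_r$ is a fixed subspace $X'$. Put $\widetilde X=X\oplus X'$.

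Next, suppose that $\Gamma$ contains a non-trivial transvection along a vector $v$ which is not orthogonal to $\widetilde X$. We claim that $v\in\widetilde X$. Write $v=v_0+y$ with $v_0\in X$ and $y\in X^\perp$. In a totally isotropic plane of $X$ we can choose $r\perp v_0$ with $r\notin\mathbb Kv_0$. There is then $w\in\widetilde X\cap r^\perp$ with $h(w,v)\ne0$: take it in $X$ if $v_0\ne0$, and in $X'$ otherwise. By (T), $\mathbb Kv\subset W_r$. Since also $\mathbb Kv_0\subset W_r$, we get $y\in X'$, as claimed.

Finally, $\Gamma$ contains non-trivial transvections along all the isotropic vectors of each translate $\gamma X$. These vectors span $\gamma X$, and any two of them are joined by a chain of non-orthogonal ones. By the claim, a translate which is not orthogonal to $\widetilde X$ is contained in $\widetilde X$. The second hypothesis now gives $\widetilde X=M$. So every isotropic vector of $X$ is full, and (R) applies. ∎

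## IV.2. The Hermitian skein spaces

Let $M_n=\mathrm{Hom}(f_0,f_2^{\otimes n})$, taken over $\mathbb K$. It has a basis of crossingless diagrams in which no arc returns to the same copy of $f_2$. These diagrams correspond to the non-crossing partitions of $\{1,\dots,n\}$ without singletons. Since $\delta=1$, their $\mathcal O$-span is stable under $B_n$.

Let $y^*$ be the reflection of $y$, with $A$ replaced by $A^{-1}$. For generic $A$, the closed diagram $y^*z$ equals $[3]$ times the scalar obtained by cutting one of its $f_2$-edges. We define $h(z,y)$ to be the value of $-y^*z/[3]$ at our root of unity. This form is Hermitian. It is $B_n$-invariant, since $\sigma_i^*=\sigma_i^{-1}$, and the operators $E_i$ and $\Pi_i$ are self-adjoint.

After bending the last leg, $-h$ becomes the composition pairing between $\mathrm{Hom}(f_2,f_2^{\otimes(n-1)})$ and $\mathrm{Hom}(f_2^{\otimes(n-1)},f_2)$. The Temperley–Lieb category embeds fully faithfully in the modules over Lusztig's quantum group [DPS98], where $f_2$ is simple, projective and injective. Hence $h$ is non-degenerate.

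**Lemma 4.2.** *For $n\ge3$, the $B_n$-translates of $\Pi_{n-1}M_n$ satisfy the second hypothesis of Lemma 4.1.*

*Proof.* Every basis diagram has an arc joining two adjacent legs $i,i+1$. On the two remaining strands of these legs, write the identity as $f_2$ plus a cup-cap. The first term lies in $\Pi_iM_n$. The second has a doubled cup on the legs $i,i+1$, so it lies in $E_iM_n$ by the zigzag identities. Thus $M_n=\sum_i(\Pi_iM_n+E_iM_n)$.

Consider the quotient of $M_n$ by the span of the translates. The $\Pi_i$ and $E_i$ are polynomials in $\sigma_i$, so they act on it, and all the $\Pi_i$ act by zero. So $\sigma_i=Q+bE_i$ on the quotient, where $b=Q^{-1}-1$ satisfies $b^2=-3Q^2$. By (1), the braid relation becomes $b(Q^2+b^2)(E_i-E_{i+1})=0$. Hence $E_i=E_{i+1}$, and $E_i=E_iE_{i\pm1}E_i=0$. The quotient is therefore zero.

The connected components of the graph now give an orthogonal decomposition of $M_n$, whose summands are permuted transitively by $B_n$. If some $\sigma_i$ had a cycle of length $k\ge2$ on these summands, its spectrum would contain a coset of the group of $k$-th roots of unity. The set $\{Q,-Q^{-1}\}$ contains no such coset. So there is only one component. ∎

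## IV.3. Five strands

**Proposition 4.3.** *The space $M_5$ has Witt index at least 2, and the image $\Gamma$ of $B_5$ is arithmetic.*

*Proof.* The basis of $M_5$ consists of the diagram $d$ with a single block, and five vectors $v_i$ indexed modulo 5. The vector $v_i$ has a doubled cup on the legs $i,i+1$ and a trivalent vertex on the other three. Evaluating the diagrams gives
$$h(v_i,v_{i\pm1})=1,\qquad h(v_i,v_i)=h(v_i,v_{i\pm2})=0 .$$
Since $M_3$ is one-dimensional, $E_i=h(\cdot,v_i)v_i$. So $\sigma_i^6$ is a non-trivial transvection along $v_i$. Up to a scalar, $\sigma_1\sigma_2\sigma_3\sigma_4$ rotates the diagrams, so we may shift all indices cyclically.

The plane $I=\mathbb Kv_1+\mathbb Kv_3$ is totally isotropic, which gives the assertion on the Witt index. Put $r=v_1-v_3$ and $w=(v_1+v_3)/2$. On $M_5$ we have $E_1E_3=0$, so $x=\sigma_1^6\sigma_3^{-6}$ acts by
$$1+c(E_1-E_3)=1+c\,h(\cdot,r)w+c\,h(\cdot,w)r .$$
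This is an element of $H_r$ of class $cw$. Since $v_2\perp r$, its conjugate by $\sigma_2^6$ also lies in $H_r$, and has class $cw+c^2v_2$. The number $h(cw,\,cw+c^2v_2)=c^3$ is not real. The commutator of these two elements is therefore a non-trivial transvection along $r$.

We have $\sigma_1v_1=Qv_1$ and $\sigma_1v_3=-Q^{-1}v_3$. Thus $\Gamma$ contains non-trivial transvections along
$$v_1,\qquad v_3,\qquad v_1-v_3,\qquad v_1+Qv_3 .$$
They span $Z_I$ over $\mathbb Q$, so $\Gamma\cap Z_I$ is a lattice. By rotation, the same holds for each plane $\mathbb Kv_i+\mathbb Kv_{i+2}$.

It follows that $W_{v_1}$ contains $\mathbb Kv_3$ and $\mathbb Kv_4$. It also follows that $\Gamma$ contains a non-trivial transvection along $u=v_2-v_5$. As $u\perp v_1$ and $h(v_3,u)=1$, property (T) gives $\mathbb Ku\subset W_{v_1}$. Finally, $\sigma_4$ preserves $\mathbb Kv_1$, so $\mathbb K\sigma_4v_3\subset W_{v_1}$.

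By Lemma 1.1,
$$\sigma_4v_3=Qv_3+\Pi_4v_3+(Q^{-1}-1)v_4 .$$
Up to sign, $\Pi_4v_3$ is a planar trivalent tree with five leaves. Expanding its two internal idempotents gives $d$ plus a combination of the $v_i$. So the five vectors $v_1,v_3,v_4,u,\sigma_4v_3$ are independent, and they span $v_1^\perp$.

Hence $v_1$ is full. By rotation, so is $v_2$, and (R) applies. ∎

## IV.4. The induction

*Proof of Theorem 5.* We prove by induction on $n\ge5$ that $M_n$ has Witt index at least 2 and that the image of $B_n$ is arithmetic. Proposition 4.3 is the case $n=5$.

Let $n\ge6$ and $X=\Pi_{n-1}M_n$. The vertex $Y$ on the last two legs identifies $M_{n-1}$ with $X$, and changes the form only by a sign. So $X$ is non-degenerate of Witt index at least 2, and $X^\perp=(1-\Pi_{n-1})M_n$.

Let $PB_{n-1}$ act on $M_n$ by doubling the last strand. By naturality, it preserves $X$ and $X^\perp$. It acts on $X$ as on $M_{n-1}$. It acts on $X^\perp$ through the colouring $f_2^{\otimes(n-2)}\otimes P$, where $P$ is the image of $1-\Pi$.

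Let $N\subset PB_{n-1}$ be the normal closure of $\kappa_3$, placed on the last three strands. Under the faithful functor to $\mathcal C_{\rm sm}$, the object $P$ becomes the projective cover of the unit. It has Loewy length 3, and its composition factors are the images of $f_0$ and $f_1$. By Proposition 1.2 and (U), the group $\gamma_3(N)$ acts trivially on $X^\perp$.

On the other hand, $\kappa_3$ does not act by a scalar on $M_{n-1}$. To see this, put $e=E_{n-3}$ and $e'=\sigma_{n-2}^2e\,\sigma_{n-2}^{-2}$. We have $e\ne0$, because $M_{n-3}\ne0$, and (2) gives $ee'e=9e$. If the commutator of the unipotent operators $1+ce$ and $1+ce'$ were a scalar, that scalar would be 1. We would then have $ee'e=e'e^2=0$, a contradiction.

By induction, the image of $PB_{n-1}$ in $U(X)$ is an irreducible arithmetic lattice of real rank at least 2. Its non-central normal subgroups have finite index, by Margulis's normal subgroup theorem [Mar91]. This applies to the image of $N$. By Borel density it applies in turn to the images of $\gamma_2(N)$ and $\gamma_3(N)$.

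Thus $\gamma_3(N)$ provides an arithmetic subgroup of $SU(X)$ acting trivially on $X^\perp$. Lemmas 4.1 and 4.2 complete the induction. ∎

# Bibliography

[ADO92] Y. Akutsu, T. Deguchi, T. Ohtsuki, *Invariants of colored links*, J. Knot Theory Ramifications 1 (1992).

[BCGP16] C. Blanchet, F. Costantino, N. Geer, B. Patureau-Mirand, *Non-semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants*, Adv. Math. 301 (2016).

[Big02] S. Bigelow, *Does the Jones polynomial detect the unknot?*, J. Knot Theory Ramifications 11 (2002).

[CGP15] F. Costantino, N. Geer, B. Patureau-Mirand, *Some remarks on the unrolled quantum group of sl(2)*, J. Pure Appl. Algebra 219 (2015).

[CGR20] T. Creutzig, A. Gainutdinov, I. Runkel, *A quasi-Hopf algebra for the triplet vertex operator algebra*, Commun. Contemp. Math. 22 (2020).

[Col94] D. Collins, *Relations among the squares of the generators of the braid group*, Invent. Math. 117 (1994).

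[CP01] J. Crisp, L. Paris, *The solution to a conjecture of Tits on the subgroup generated by the squares of the generators of an Artin group*, Invent. Math. 145 (2001).

[DGGPR23] M. De Renzi, A. Gainutdinov, N. Geer, B. Patureau-Mirand, I. Runkel, *Mapping class group representations from non-semisimple TQFTs*, Commun. Contemp. Math. 25 (2023).

[DM22] M. De Renzi, J. Martel, *Homological construction of quantum representations of mapping class groups*, arXiv:2212.10940.

[DPS98] J. Du, B. Parshall, L. Scott, *Quantum Weyl reciprocity and tilting modules*, Comm. Math. Phys. 195 (1998).

[FGST06] B. Feigin, A. Gainutdinov, A. Semikhatov, I. Tipunin, *Modular group representations and fusion in logarithmic conformal field theories and in the quantum group center*, Comm. Math. Phys. 265 (2006).

[FM12] B. Farb, D. Margalit, *A primer on mapping class groups*, Princeton University Press, 2012.

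[Iba15] E. Ibanez, *Idempotents de Jones-Wenzl évaluables aux racines de l'unité et représentation modulaire sur le centre de $\overline U_q sl(2)$*, thesis, Université de Montpellier, 2015; arXiv:1604.03681.

[Ito15] T. Ito, *A kernel of a braid group representation yields a knot with trivial knot polynomials*, Proc. Amer. Math. Soc. 143 (2015).

[Ker95] T. Kerler, *Mapping class group actions on quantum doubles*, Comm. Math. Phys. 168 (1995).

[Ker03] T. Kerler, *Homology TQFT's and the Alexander–Reidemeister invariant of 3-manifolds via Hopf algebras and skein theory*, Canad. J. Math. 55 (2003).

[KL94] L. Kauffman, S. Lins, *Temperley–Lieb recoupling theory and invariants of 3-manifolds*, Princeton University Press, 1994.

[KL01] T. Kerler, V. Lyubashenko, *Non-semisimple topological quantum field theories for 3-manifolds with corners*, Lecture Notes in Math. 1765, Springer, 2001.

[LM94] V. Lyubashenko, S. Majid, *Braided groups and quantum Fourier transform*, J. Algebra 166 (1994).

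[LMSS20] S. Lentner, S. N. Mierach, C. Schweigert, Y. Sommerhäuser, *Hochschild cohomology, modular tensor categories, and mapping class groups*, arXiv:2003.06527.

[Lon86] D. Long, *A note on the normal subgroups of mapping class groups*, Math. Proc. Cambridge Philos. Soc. 99 (1986).

[Lyu95] V. Lyubashenko, *Invariants of 3-manifolds and projective representations of mapping class groups via quantum groups at roots of unity*, Comm. Math. Phys. 172 (1995).

[Mar91] G. Margulis, *Discrete subgroups of semisimple Lie groups*, Springer, 1991.

[Prz88] J. Przytycki, *$t_k$ moves on links*, Contemp. Math. 78 (1988).

[Rag92] M. S. Raghunathan, *A note on generators for arithmetic subgroups of algebraic groups*, Pacific J. Math. 152 (1992).

[Ven94] T. N. Venkataramana, *On systems of generators of arithmetic subgroups of higher rank groups*, Pacific J. Math. 166 (1994).

[Ven14] T. N. Venkataramana, *Image of the Burau representation at $d$-th roots of unity*, Ann. of Math. 179 (2014).
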